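\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{counterexample}{Counterexample}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Barcodes and minimal rank completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial matrix is a matrix in which only some entries are specified. Its minimal rank is the least rank of a completion. In 1989, Cohen, Johnson, Rodman and Woerdeman conjectured that if the specified positions form a chordal bipartite graph, then the minimal rank is attained on a triangular subpattern. We prove this conjecture over every field.

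The proof gives a min-max formula and a polynomial algorithm for minimal rank completion on these patterns. It also determines the least numbers of positive and negative eigenvalues in Hermitian completions on strongly chordal graphs, with no nonsingularity assumption.

The method is to read the barcode of a chain diagram from two flags in a single vector space, and then to build such flags along a dismantlable lattice.
\end{abstract}

\section{Framework}

\begin{quote}
\textbf{lacuna} \emph{(lac\=unae, f.)} : a hollow; a gap; a place where part of a text is missing.
\end{quote}

Suppose that some entries of a matrix are given and the others may be chosen freely. How small can the rank be? The question arises in linear systems theory, in coding, and in the recovery of data from incomplete observations. For unrestricted patterns of given entries it is NP-hard \cite{Pee}.

Triangular patterns have been understood since the 1980s. For these, the minimal rank is an alternating sum of ranks of fully specified submatrices \cite{W87,KW,W89}. Each triangular part of an arbitrary pattern therefore supplies an explicit lower bound. Cohen, Johnson, Rodman and Woerdeman \cite{CJRW} asked when the best of these bounds is exact. They showed that a chordless cycle of length at least six in the bipartite graph of the pattern is an obstruction, and they conjectured that there is no other. Woerdeman \cite{W93} proved the conjecture for banded patterns. To our knowledge the general case has remained open; see \cite{GW} for a later discussion.

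We prove the conjecture using an idea from persistence. The alternating sum for a triangular pattern counts the bars in the barcode of a sequence of linear maps. A completion of rank $n$ presents the terms of that sequence as subquotients $M_t/N_t$ of one $n$-dimensional space. In their work on saecular persistence, Ghrist and Henselman-Petrusek \cite{GHP} identify the bars of such a sequence with factors of the distributive lattice generated by the two chains $(M_t)$ and $(N_t)$.

We run this identification backwards and recover the two chains from the bars. The only missing data are the factors attached to \emph{empty} intervals, and these are determined by the integers $\dim N_t$. Consequently a new subquotient can be inserted between two old ones whenever two numerical inequalities hold. Chordality ensures that all the subquotients needed for a completion can be inserted in this way, one at a time. A longest path computation satisfies all the inequalities at once.

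\section{Results}

We state the main theorems here. They are deduced from the later sections in Appendix \ref{sec:proofs}.

Fix a field $k$ and finite sets $I$ and $J$. A \emph{pattern} is a subset $P\subseteq I\times J$, and a \emph{partial matrix} with this pattern is a family
\[
A=(a_{ij})_{(i,j)\in P}
\]
of elements of $k$. A \emph{completion} is an $I\times J$ matrix that agrees with $A$ on $P$. The least rank of a completion is denoted $\mr(A)$. We write $A[I',J']$ for the partial matrix with rows $I'$ and columns $J'$, and $R_i=\{j:(i,j)\in P\}$ for the set of specified positions in row $i$.

\subsection{Minimal rank}

A pattern is \emph{triangular} if its sets $R_i$ are totally ordered by inclusion. The \emph{triangular minimal rank} of $A$ is
\[
\tmr(A)=\max\{\mr(A|_T): T\subseteq P \text{ is triangular}\}.
\]
Clearly $\tmr(A)\le\mr(A)$. The pattern $P$ is \emph{chordal bipartite} if the graph with vertex set $I\sqcup J$ and edge set $P$ has no induced cycle of length six or more. Examples include forests, banded patterns, and patterns in which every $R_i$ is an interval.

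A \emph{rectangle} is a pair $x=(I_x,J_x)$ of subsets of $I$ and $J$ with $I_x\times J_x\subseteq P$. Either subset may be empty. Put $x\le y$ if $J_x\subseteq J_y$ and $I_x\supseteq I_y$. For a chain of rectangles $C=\{x_1<\dots<x_m\}$, set
\begin{equation}\label{eq:betaA}
\beta_A(C)=\sum_{t=1}^{m}\rk A[I_{x_t},J_{x_t}]-\sum_{t=1}^{m-1}\rk A[I_{x_{t+1}},J_{x_t}].
\end{equation}
Every submatrix in this formula is fully specified.

\begin{theorem}\label{thm:main}
If $P$ is chordal bipartite, then every partial matrix $A$ with pattern $P$ satisfies
\[
\mr(A)=\tmr(A)=\max_C\beta_A(C),
\]
where $C$ ranges over chains of rectangles.
\end{theorem}

The first equality is the conjecture of \cite{CJRW}.

\begin{remark}
Partial block matrices are included. Passing from blocks to entries replaces each vertex of the graph by several vertices with the same neighbours. An induced cycle of length at least six contains no two such vertices, so the new pattern is again chordal bipartite.
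\end{remark}

\subsection{Realizations}

Theorem \ref{thm:main} comes from a statement about diagrams. A \emph{diagram} $H$ on a finite poset is a functor from that poset to finite-dimensional $k$-vector spaces.

\begin{definition}
A \emph{realization} of $H$ in a vector space $V$ consists of subspaces $N_x\subseteq M_x\subseteq V$, both increasing in $x$, together with an isomorphism from the diagram $x\mapsto M_x/N_x$ to $H$.
\end{definition}

A finite lattice is \emph{dismantlable} if each nonempty sublattice has an element that is neither the join nor the meet of two other elements of that sublattice.

\begin{theorem}\label{thm:lattice}
A diagram on a dismantlable lattice has a realization in a space of dimension $n$ if and only if its restriction to each chain has at most $n$ bars.
\end{theorem}

\subsection{Hermitian matrices}

Now let the field be $\F=\mathbb R$ or $\mathbb C$, and let $I=J$. We call $A$ \emph{Hermitian} if $P$ is symmetric and $a_{ji}=\overline{a_{ij}}$. Diagonal entries may be unspecified. A \emph{clique} is a set $K$ with $K\times K\subseteq P$. Write $i_+$ and $i_-$ for the numbers of positive and negative eigenvalues. The symbol $\mr$ still refers to arbitrary completions, so Theorem \ref{thm:main} evaluates every occurrence of it below.

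\begin{theorem}\label{thm:herm}
Let $A$ be Hermitian with chordal bipartite pattern, and let $p,q\ge0$ be integers. Then $A$ has a Hermitian completion $X$ with $i_+(X)\le p$ and $i_-(X)\le q$ if and only if
\begin{equation}\label{eq:h1}
\mr(A)\le p+q
\end{equation}
and, for every clique $K$,
\begin{equation}\label{eq:h2}
\mr(A[I,K])\le\min\bigl\{p+i_-(A[K,K]),\ q+i_+(A[K,K])\bigr\}.
\end{equation}
\end{theorem}

When the whole diagonal is specified, $P$ is chordal bipartite exactly when the corresponding graph on $I$ is strongly chordal \cite{Far}. Trees and interval graphs are of this kind.

\section{Applications}

\subsection{Algorithms}

Theorem \ref{thm:main} is a min-max theorem: a completion certifies an upper bound, and a chain certifies the matching lower bound. Both can be found efficiently.

\begin{theorem}\label{thm:alg}
For chordal bipartite patterns, a completion of minimal rank and a chain $C$ with $\beta_A(C)=\mr(A)$ can be computed in a number of steps polynomial in $|I|+|J|$, counting each field operation as one step. Over $\mathbb Q$, the number $\mr(A)$ is computable in polynomial time in the bit model.
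\end{theorem}

Formula \eqref{eq:betaA} also shows that, on these patterns, the minimal rank does not change when the field is enlarged. For instance, a rational partial matrix with a complex completion of rank $n$ has a rational completion of rank at most $n$.

\subsection{Two-parameter persistence}

\begin{theorem}\label{thm:grid}
A persistence module on a product of two finite chains, with finite-dimensional values, is a subquotient of the constant module $k^n$ if and only if it has at most $n$ bars along each monotone path.
\end{theorem}

Counterexample \ref{cx:hex} shows that this fails for three parameters.

\subsection{Examples}

\begin{example}
Consider the real partial matrix
\[
A=\begin{pmatrix}0&1&0&0\\1&0&?&?\\0&?&1&?\\0&?&?&-1\end{pmatrix}.
\]
Every fully specified submatrix has rank at most $2$. The maximal rectangles are the first column, the first row, and the principal blocks on $\{1,t\}$ for $t=2,3,4$. They form three maximal chains, with $\beta_A=2,3,3$. Thus $\mr(A)=3$.

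For Hermitian completions, condition \eqref{eq:h2} gives $p\ge2$ at $K=\{1,3\}$ and $q\ge2$ at $K=\{1,4\}$. Every Hermitian completion therefore has rank $4$.
\end{example}

\begin{counterexample}[The cycle obstruction of \cite{CJRW}]\label{cx:hex}
For $\lambda\ne0,1$, let
\[
A=\begin{pmatrix}1&1&?\\?&1&1\\\lambda&?&1\end{pmatrix}.
\]
The pattern is a hexagon. Its triangular subpatterns are forests carrying nonzero entries, so $\tmr(A)=1$. A completion of rank one would force $\lambda=1$.

The lattice attached to this pattern in \S\ref{sec:lattices} is the cube $\{0,1\}^3$. By Lemmas \ref{lem:lower} and \ref{lem:upper}, the diagram of $A$ on this cube has at most one bar along each chain, yet it has no realization in dimension one.
\end{counterexample}

\section{Organization}

Earlier work is discussed in \S\ref{sec:lit}, and notation is fixed in \S\ref{sec:def}. In \S\ref{sec:chains} we classify the realizations of a chain diagram. In \S\ref{sec:lattices} we pass from chains to dismantlable lattices. In \S\ref{sec:matrices} we translate between realizations and completions, and in \S\ref{sec:herm} we add a Hermitian form. Appendix \ref{sec:proofs} assembles the proofs of Theorems \ref{thm:main}--\ref{thm:grid}.

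\section{Literature}\label{sec:lit}

\noindent\emph{Minimal rank completion.} The triangular case, including formula \eqref{eq:betaA}, is due to Woerdeman and to Kaashoek and Woerdeman \cite{W87,KW,W89}. The closest predecessor of Theorem \ref{thm:main} is the banded case \cite{W93}. Bernstein, Blekherman and Sinn \cite{BBS} determined the completion rank on chordal bipartite patterns for generic entries. Theorem \ref{thm:main} allows arbitrary entries, for which long chains can be needed. Grossmann and Woerdeman \cite{GW} introduced a fractional minimal rank lying between $\tmr$ and $\mr$. On chordal bipartite patterns all three now coincide.

\medskip
\noindent\emph{Hermitian completion.} Positive definite completion on chordal graphs was settled by Grone, Johnson, S\'a and Wolkowicz \cite{GJSW}. Johnson and Rodman \cite{JR} studied other inertias under nonsingularity assumptions. Cohen and Dancis \cite{CD} found all completion inertias of a $3\times3$ block band matrix, and treated longer bands whose maximal specified blocks are invertible. Theorem \ref{thm:herm} concerns upper bounds on $i_+$ and $i_-$, and allows arbitrary singular blocks.

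\medskip
\noindent\emph{Two chains and barcodes.} Birkhoff \cite{Bir} showed that two chains in a modular lattice generate a distributive lattice. Grandis \cite{Gra} developed the associated calculus of subquotients and induced maps. We take from \cite{GHP} the description of bars as factors of such a lattice, in the form given there for the chains of cycles and boundaries of a filtered complex. That paper does not consider matrix completion. We need only the classical vector space case of this description, recalled in \S\ref{sec:def} and \S\ref{sec:chains}.

\medskip
\noindent\emph{Dismantlable lattices.} These were studied by Rival \cite{Riv} and by Kelly and Rival \cite{KR}. Their relation to chordal bipartite graphs is known from formal concept analysis \cite{BG,BS}. Proposition \ref{prop:dism} is therefore not new. We include a short proof of the form we need.

\section{Definitions}\label{sec:def}

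All posets are finite and all vector spaces are finite-dimensional.

\medskip
\noindent\textbf{Diagrams.} For a diagram $H$ and $x\le y$, write $H_{xy}:H_x\to H_y$ for the structure map, and put
\[
h_x=\dim H_x,\qquad r_{xy}=\rk H_{xy},\qquad w_{xy}=\dim\ker H_{xy}=h_x-r_{xy}.
\]

\noindent\textbf{Bars.} A diagram on a chain $C=\{x_1<\dots<x_m\}$ is a direct sum of interval diagrams, each equal to $k$ with identity maps on a nonempty interval and zero elsewhere \cite{Gab}. These summands are its \emph{bars}. Their number is
\begin{equation}\label{eq:beta}
\beta(C)=\sum_{t=1}^m h_{x_t}-\sum_{t=1}^{m-1}r_{x_tx_{t+1}}
=\sum_{t=1}^{m-1}w_{x_tx_{t+1}}+h_{x_m}.
\end{equation}

\noindent\textbf{Flags.} Any two chains of subspaces of $V$ have a common \emph{adapted basis}: a basis of $V$ such that each member of either chain is spanned by a subset of it. This is the vector space form of Birkhoff's theorem.

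\medskip
\noindent\textbf{Charts.} A \emph{chart} for $H_x$ in $V$ is a linear surjection $\pi_x:M_x\to H_x$ from a subspace $M_x\subseteq V$. We denote its kernel by $N_x$. For $x\le y$, charts $\pi_x$ and $\pi_y$ are \emph{compatible} if
\[
M_x\subseteq M_y\qquad\text{and}\qquad \pi_y|_{M_x}=H_{xy}\pi_x.
\]
This implies $N_x\subseteq N_y$. Compatibility is transitive along $x\le y\le z$. A realization is the same thing as a family of charts that are compatible for all $x\le y$. An \emph{isomorphism} of realizations of $H$ is a linear isomorphism $\Phi:V\to V'$ with $\Phi M_x=M'_x$ and $\pi'_x\Phi|_{M_x}=\pi_x$ for all $x$.

\medskip
\noindent\textbf{Profiles.} The \emph{profile} of a realization is the function $x\mapsto\dim N_x$. For $n\ge0$, an integer-valued function $\nu$ is \emph{$n$-admissible} if
\begin{equation}\label{eq:adm}
0\le\nu_x\le n-h_x\quad\text{for all }x,\qquad\qquad
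\nu_x+w_{xy}\le\nu_y\quad\text{for all }x\le y.
\end{equation}

\noindent\textbf{Lattices.} A sublattice is a subset closed under binary meets and joins. It may be empty. An element of a lattice is \emph{doubly irreducible} if it is neither the join nor the meet of two other elements. Deleting any set of doubly irreducible elements leaves a sublattice.

\section{Realizations of chain diagrams}\label{sec:chains}

\subsection{Numerical constraints}

Let $H$ be a diagram on any poset. Define
\begin{equation}\label{eq:ell}
\ell_x=\max\{\beta(C): C\text{ is a chain with greatest element }x\}-h_x.
\end{equation}
By \eqref{eq:beta}, this is the greatest total $w$-weight of a chain ending at $x$.

\begin{lemma}\label{lem:num}
\leavevmode
\begin{enumerate}
\item The profile of a realization in dimension $n$ is $n$-admissible.
\item If an $n$-admissible function exists, then $\beta(C)\le n$ for every chain $C$.
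\item If $\beta(C)\le n$ for every chain $C$, then $\ell$ is $n$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For a realization with profile $\nu$ we have $\nu_x+h_x=\dim M_x\le n$. If $x\le y$, then $\pi_x^{-1}(\ker H_{xy})$ is a subspace of $N_y$ of dimension $\nu_x+w_{xy}$. This proves assertion 1. Summing \eqref{eq:adm} along a chain and using \eqref{eq:beta} proves assertion 2.

For assertion 3, the chain $\{x\}$ shows that $\ell_x\ge0$, and the hypothesis gives $\ell_x\le n-h_x$. If $x<y$, then appending $y$ to a chain ending at $x$ adds $w_{xy}$ to its weight. Hence $\ell_x+w_{xy}\le\ell_y$.
\end{proof}

\subsection{Classification}

Now let $H$ be a diagram on $\{1<\dots<m\}$, where $m\ge0$. Given a realization in $V$, put $M_0=N_0=0$ and $M_{m+1}=N_{m+1}=V$. Choose a basis $E$ adapted to the two flags $(M_t)$ and $(N_t)$. For $e\in E$, define
\[
b(e)=\min\{t:e\in M_t\},\qquad d(e)=\min\{t:e\in N_t\}.
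\]
Then $1\le b(e)\le d(e)\le m+1$. The vectors with given values $(b,d)$ represent a basis of the factor
\[
\frac{M_b\cap N_d}{(M_{b-1}\cap N_d)+(M_b\cap N_{d-1})}
\]
of the lattice generated by the flags. For $1\le t\le m$, the vectors $\pi_te$ with $b(e)\le t<d(e)$ form a basis of $H_t$.

We call $e$ \emph{visible} if $b(e)<d(e)$, and \emph{hidden} otherwise. Visible vectors give the bars of $H$, as in \cite{GHP}. Hidden vectors belong to empty intervals and contribute nothing to $H$. The next theorem says that their numbers are the only further invariants of a realization.

\begin{theorem}\label{thm:chain}
Let $H$ be a diagram on a chain, and let $\nu$ be $n$-admissible. Then $H$ has a realization in dimension $n$ with profile $\nu$. Any two such realizations are isomorphic.
\end{theorem}

\begin{proof}
Put $H_0=H_{m+1}=0$, $\nu_0=0$ and $\nu_{m+1}=n$. Admissibility gives
\[
g_t:=\nu_t-\nu_{t-1}-w_{t-1,t}\ge0\qquad(1\le t\le m+1).
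\]

\noindent\underline{Existence.} Decompose $H$ into bars. For a bar $e$ supported on $[b(e),d(e))$, choose a generator in $H_{b(e)}$, and let $e_t$ be its image in $H_t$ for $t\ge b(e)$. Exactly $w_{t-1,t}$ bars have $d(e)=t$. For each $t$, adjoin $g_t$ further symbols $e$ with $b(e)=d(e)=t$, and put $e_s=0$ for $s\ge t$.

Let $V$ have the bars and these symbols as a basis. Let $M_t$ be spanned by the $e$ with $b(e)\le t$, and set $\pi_te=e_t$. These are compatible charts. The kernel of $\pi_t$ is spanned by the $e$ with $d(e)\le t$, and there are $\nu_t$ of these. Likewise $\dim V=\nu_{m+1}=n$.

\medskip
\noindent\underline{Uniqueness.} Take realizations in $V$ and $V'$, both of dimension $n$ and profile $\nu$. Choose an adapted basis $E$ of $V$. We construct vectors $e'\in V'$, one for each $e\in E$, such that
\begin{itemize}
\item[(a)] $e'\in M'_{b(e)}$, and $\pi'_te'=\pi_te$ for $b(e)\le t\le m$;
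\item[(b)] for $0\le t\le m+1$, the vectors $e'$ with $d(e)\le t$ form a basis of $N'_t$.
\end{itemize}
If $e$ is visible, let $e'$ be any preimage of $\pi_{b(e)}e$ under $\pi'_{b(e)}$. Compatibility gives (a), and hence $e'\in N'_{d(e)}$.

We choose the remaining vectors, and prove (b), by induction on $t$. The case $t=0$ is empty. Suppose (b) holds for $t-1$. For the visible $e$ with $d(e)=t$, the vectors $\pi'_{t-1}e'=\pi_{t-1}e$ are linearly independent. These $e'$ are therefore independent modulo $N'_{t-1}$. Together with the basis of $N'_{t-1}$, they form an independent family in $N'_t$. Since
\[
\dim N'_t=\nu_t=\#\{e\in E:d(e)\le t\},
\]
we can extend this family to a basis of $N'_t$ using exactly one vector $e'$ for each hidden $e$ with $d(e)=t$. These vectors satisfy (a), because $N'_t\subseteq M'_t$ and both sides of the required equality vanish.

By (b) for $t=m+1$, the assignment $e\mapsto e'$ extends to an isomorphism $\Phi:V\to V'$. By (a), we have $\Phi M_t\subseteq M'_t$ and $\pi'_t\Phi|_{M_t}=\pi_t$. The inclusion is an equality because both spaces have dimension $\nu_t+h_t$.
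\end{proof}

\subsection{Insertion}

\begin{corollary}\label{cor:insert}
Let $H$ be a diagram on a poset $Q$, let $\nu$ be $n$-admissible, and let $Q'\subseteq Q$ and $y\in Q\setminus Q'$. Suppose that
\begin{enumerate}
\item the set $\{x\in Q':x<y\}$ is empty or has a greatest element, and
\item the set $\{z\in Q':z>y\}$ is empty or has a least element.
\end{enumerate}
Then every realization on $Q'$ with profile $\nu$, in a space $V$ of dimension $n$, extends to a realization on $Q'\cup\{y\}$ in $V$ with profile $\nu$.
\end{corollary}

\begin{proof}
Let $C$ be the chain consisting of $y$ and those of the two extreme elements that exist. By Theorem \ref{thm:chain}, $H|_C$ has a realization with profile $\nu$ in a space $V'$ of dimension $n$. By the same theorem, its restriction to $C\setminus\{y\}$ is isomorphic to the restriction of the given realization. Transport the chart at $y$ from $V'$ to $V$ along this isomorphism. The resulting chart is compatible with the given charts on $C\setminus\{y\}$. By transitivity, it is compatible with the chart at every element of $Q'$ comparable to $y$.
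\end{proof}

\begin{remark}\label{rem:sub}
Both hypotheses hold when $Q'$ is a sublattice of a lattice $Q$. Indeed, the elements of $Q'$ below $y$ are closed under joins, and those above $y$ are closed under meets.
\end{remark}

\section{Dismantlable lattices}\label{sec:lattices}

\subsection{Existence of realizations}

\begin{theorem}\label{thm:profiles}
Let $H$ be a diagram on a dismantlable lattice $L$. Every $n$-admissible function is the profile of a realization of $H$ in dimension $n$.
\end{theorem}

\begin{proof}
Fix an $n$-admissible $\nu$ and a space $V$ of dimension $n$. We show by induction on $|S|$ that each sublattice $S$ carries a realization in $V$ with profile $\nu|_S$. This is trivial for $S=\emptyset$. Otherwise choose a doubly irreducible element $y$ of $S$. Then $S\setminus\{y\}$ is a sublattice, so it carries such a realization. Corollary \ref{cor:insert} and Remark \ref{rem:sub} extend it to $S$.
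\end{proof}

\subsection{The lattice of a pattern}

Let $P\subseteq I\times J$ be a pattern. For $X\subseteq J$, put
\[
X^\circ=\{i\in I:X\subseteq R_i\},\qquad \cl X=\bigcap_{i\in X^\circ}R_i,
\]
where the empty intersection is $J$. Then $\cl$ is a closure operator, and its closed sets are the intersections of sets $R_i$. They form a lattice $L(P)$ under inclusion, the \emph{concept lattice} of $P$. We identify a closed set $X$ with the rectangle $(X^\circ,X)$. This makes $L(P)$ a subposet of the poset of rectangles.

We use the following characterization of chordal bipartite patterns, also known as totally balanced matrices.

\begin{theorem}[Hoffman--Kolen--Sakarovitch \cite{HKS}; see also \cite{Lub}]\label{thm:gamma}
A pattern $P$ is chordal bipartite if and only if $I$ and $J$ can be totally ordered so that, whenever $i<i'$ and $j<j'$,
\[
(i,j),\ (i,j'),\ (i',j)\in P\quad\Longrightarrow\quad(i',j')\in P.
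\]
\end{theorem}

\begin{proposition}\label{prop:dism}
If $P$ is chordal bipartite, then $L(P)$ is dismantlable and has at most $|P|+|J|+1$ elements.
\end{proposition}

\begin{proof}
Number the columns $1,\dots,|J|$ in the reverse of the order given by Theorem \ref{thm:gamma}. Write $[j]=\{1,\dots,j\}$. Then for each $j\ge1$ the family
\[
\mathcal F_j=\{R_i\cap[j]:j\in R_i\}\cup\{[j]\}
\]
is totally ordered by inclusion. A closed set $Z$ containing $j$ is an intersection of sets $R_i$ containing $j$. Hence $Z\cap[j]\in\mathcal F_j$.

For closed $X$, let $\tau(X)$ be the least $j\ge0$ such that $X=\cl(X\cap[j])$. The equality then holds for all larger $j$ as well. If $\tau(X)=0$, then $X=\cl\emptyset$. If $\tau(X)=j\ge1$, then $j\in X$, so $X$ is the closure of a member of $\mathcal F_j$. Since $\sum_j|\mathcal F_j|\le|P|+|J|$, the bound on $|L(P)|$ follows.

Let $S$ be a nonempty sublattice, and let $j$ be the maximum of $\tau$ on $S$. If $j=0$, then $S$ has one element and we are done. Otherwise let $Y$ be minimal among the members of $S$ with $\tau(Y)=j$.

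\medskip
\noindent\underline{Claim 1.} $Y$ is not the join of two other members of $S$. \emph{Proof.} Each $X\in S$ with $X\subsetneq Y$ has $\tau(X)\le j-1$. It therefore lies in the closed set $\cl(Y\cap[j-1])$, which is strictly smaller than $Y$.

\medskip
\noindent\underline{Claim 2.} $Y$ is not the meet of two other members of $S$. \emph{Proof.} Each $Z\in S$ with $Z\supseteq Y$ contains $j$ and satisfies $Z=\cl(Z\cap[j])$. It is therefore the closure of a member of $\mathcal F_j$. Hence these sets $Z$ form a chain.

\medskip
Thus $Y$ is doubly irreducible in $S$.
\end{proof}

\section{Partial matrices}\label{sec:matrices}

In this section the pattern is arbitrary. Regard $k^{X}$ as a coordinate subspace of $k^J$ for $X\subseteq J$, and let $\delta^j$ denote the $j$th standard basis vector. For each rectangle $x$, define
\[
H_x=k^{J_x}/\ker A[I_x,J_x],
\]
and write $c_x$ for the class in $H_x$ of a vector $c\in k^{J_x}$. If $x\le y$, then $\ker A[I_x,J_x]\subseteq\ker A[I_y,J_y]$, because $I_y\subseteq I_x$. The maps $H_{xy}:c_x\mapsto c_y$ are therefore well defined. We call $H$ the \emph{diagram of $A$}. It satisfies
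\[
h_x=\rk A[I_x,J_x],\qquad r_{xy}=\rk A[I_y,J_x].
\]
Comparing \eqref{eq:betaA} with \eqref{eq:beta}, we see that $\beta_A(C)=\beta(C)$ is the number of bars of $H$ along $C$.

\begin{lemma}\label{lem:lower}
Let $C$ be a chain of rectangles. Then $T=\bigcup_{x\in C}I_x\times J_x$ is triangular, and $\beta(C)\le\mr(A|_T)$.
\end{lemma}

\begin{proof}
In $T$, the specified positions of any row form either the empty set or one of the nested sets $J_x$. So $T$ is triangular.

Let $X$ be a completion of $A|_T$, and let $V$ be its column space. For $x\in C$, put $M_x=X(k^{J_x})$ and $\pi_x(Xc)=c_x$ for $c\in k^{J_x}$. This is well defined, since $Xc=0$ implies $A[I_x,J_x]c=0$. These charts realize $H|_C$ in $V$. By Lemma \ref{lem:num}, $\beta(C)\le\dim V=\rk X$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $H|_{L(P)}$ has a realization in a space $V$, then $\mr(A)\le\dim V$.
\end{lemma}

\begin{proof}
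For each column $j$, let $\gamma(j)=\cl\{j\}$. Choose $v_j\in M_{\gamma(j)}$ with $\pi_{\gamma(j)}v_j=\delta^j_{\gamma(j)}$.

For each row $i$, the set $R_i$ is closed and $i\in R_i^\circ$. Hence there is a linear functional $\rho_i$ on $H_{R_i}$ with $\rho_i(\delta^j_{R_i})=a_{ij}$ for all $j\in R_i$. Extend $\rho_i\pi_{R_i}$ from $M_{R_i}$ to a functional $\xi_i$ on $V$.

If $(i,j)\in P$, then $\gamma(j)\subseteq R_i$. Compatibility gives $v_j\in M_{R_i}$ and $\pi_{R_i}v_j=\delta^j_{R_i}$, so $\xi_i(v_j)=a_{ij}$. The matrix $(\xi_i(v_j))$ is therefore a completion of $A$, and it factors through $V$.
\end{proof}

\section{Hermitian realizations}\label{sec:herm}

Throughout this section $A$ is Hermitian, $L=L(P)$, and $H$ is the diagram of $A$ on $L$. Let $V$ carry a nondegenerate Hermitian form $\langle\ ,\ \rangle$ of signature $(p,q)$, conjugate-linear in the first variable. Put $n=p+q$.

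An \emph{embedding} of Hermitian spaces is an injective linear map that preserves the forms. We use two classical facts.
\begin{itemize}
\item[(E)] A possibly degenerate Hermitian space $W$ embeds in $V$ if and only if $\dim W\le p+i_-(W)$ and $\dim W\le q+i_+(W)$.
\item[(W)] Every embedding of a subspace of $V$ into $V$ extends to an isometry of $V$.
\end{itemize}
Fact (W) is Witt's extension theorem. For necessity in (E), note that a positive semidefinite subspace of $V$ has dimension at most $p$, and a negative semidefinite one has dimension at most $q$. For sufficiency, place each vector of a basis of the radical of $W$ in its own hyperbolic plane.

\subsection{Duality}

Since $P$ is symmetric, $x\mapsto x^*=(J_x,I_x)$ is an order-reversing involution of $L$. We have $x\le x^*$ if and only if $J_x$ is a clique. Writing $\dagger$ for the conjugate transpose, define
\[
B_x:H_{x^*}\times H_x\to\F,\qquad B_x(c_{x^*},d_x)=c^\dagger A[I_x,J_x]\,d.
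\]
This is a well-defined perfect pairing, because $A[J_x,I_x]=A[I_x,J_x]^\dagger$. Directly from the definition,
\begin{equation}\label{eq:adj}
B_{x^*}(b,a)=\overline{B_x(a,b)},\qquad
B_x(H_{y^*x^*}a,b)=B_y(a,H_{xy}b)\quad(x\le y).
\end{equation}
In particular $h_{x^*}=h_x$ and $r_{y^*x^*}=r_{xy}$, so $\beta(C^*)=\beta(C)$ for every chain $C$.

It is convenient to remove the fixed points of the involution. Let $\tilde L$ be the poset obtained from $L$ by replacing each fixed point $x$ with two elements $x^-<x^+$. Each copy has the same relations to all other elements as $x$ had. Setting $(x^\pm)^*=x^\mp$ gives an order-reversing involution of $\tilde L$ without fixed points. We pull back $H$, $B$ and $\ell$ along the projection $\tilde L\to L$, and write $\tilde S$ for the preimage of $S\subseteq L$.

\begin{definition}
The \emph{dual} of a chart $\pi_x$ is the map $\pi_x^*:N_x^\perp\to H_{x^*}$ determined by
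\[
B_x(\pi_x^*u,\pi_xv)=\langle u,v\rangle\qquad(u\in N_x^\perp,\ v\in M_x).
\]
A realization on a $*$-invariant subset of $\tilde L$ is \emph{self-dual} if $\pi_{x^*}=\pi_x^*$ for all $x$.
\end{definition}

The kernel of $\pi_x^*$ is $M_x^\perp$. Counting dimensions shows that $\pi_x^*$ is surjective, so it is a chart. By \eqref{eq:adj}, its dual is $\pi_x$.

For $x<x^*$ in $\tilde L$, give $H_x$ the Hermitian form $(a,b)\mapsto B_x(H_{xx^*}a,b)$. This is the form induced by $A[J_x,J_x]$, so it has the same $i_+$ and $i_-$ as that matrix. If $x\le y<y^*$, then $H_{xy}$ preserves these forms.

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}
\item If $x\le y$ and the charts $\pi_x,\pi_y$ are compatible, then so are $\pi_y^*,\pi_x^*$.
\item If $x<x^*$, then $\pi_x$ and $\pi_x^*$ are compatible if and only if $\pi_x$ preserves the forms.
\end{enumerate}
\end{lemma}

\begin{proof}
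In assertion 1 we have $N_y^\perp\subseteq N_x^\perp$. For $u\in N_y^\perp$ and $v\in M_x$,
\[
B_x(\pi_x^*u,\pi_xv)=\langle u,v\rangle=B_y(\pi_y^*u,H_{xy}\pi_xv)=B_x(H_{y^*x^*}\pi_y^*u,\pi_xv).
\]
Hence $\pi_x^*u=H_{y^*x^*}\pi_y^*u$.

In assertion 2, preservation of the forms means that $\langle u,v\rangle=B_x(H_{xx^*}\pi_xu,\pi_xv)$ for all $u,v\in M_x$. By the definition of $\pi_x^*$, this holds exactly when $M_x\subseteq N_x^\perp$ and $\pi_x^*|_{M_x}=H_{xx^*}\pi_x$.
\end{proof}

\subsection{A self-dual profile}

\begin{lemma}\label{lem:sdprofile}
Suppose that $\beta(C)\le n$ for every chain $C$ in $L$. Then there is an $n$-admissible function $\nu$ on $\tilde L$ such that $\nu_{x^*}=n-h_x-\nu_x$ for all $x$, and $\nu_x=\ell_x$ whenever $x<x^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:num}, $\ell$ is $n$-admissible on $L$, and hence on $\tilde L$. Put $\mu_x=n-h_x-\ell_{x^*}$. Then $0\le\mu_x\le n-h_x$, and for $x\le y$,
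\[
\mu_y-\mu_x=h_x-h_y+\ell_{x^*}-\ell_{y^*}\ge h_x-h_y+w_{y^*x^*}=w_{xy}.
\]
So $\mu$ is also $n$-admissible.

Next we show that $\ell\le\mu$. For $x\in L$, let $C$ and $C'$ be chains attaining the maximum in \eqref{eq:ell} for $x$ and $x^*$. Then $C\cup C'^*$ is a chain through $x$, and
\[
n\ge\beta(C\cup C'^*)=\beta(C)+\beta(C')-h_x=\ell_x+h_x+\ell_{x^*}.
\]

Choose an injective order-preserving map $\psi:\tilde L\to\mathbb Z$, and let $D=\{x:\psi(x)<\psi(x^*)\}$. The set $D$ is down-closed and contains exactly one element of each pair $\{x,x^*\}$. It contains $x$ whenever $x<x^*$. Put $\nu=\ell$ on $D$ and $\nu=\mu$ elsewhere. Only one case of \eqref{eq:adm} remains to be checked, namely $x\le y$ with $x\in D$ and $y\notin D$. There we have $\ell_x+w_{xy}\le\ell_y\le\mu_y$.
\end{proof}

\subsection{Existence of self-dual realizations}

\begin{theorem}\label{thm:selfdual}
Suppose that $P$ is chordal bipartite and that \eqref{eq:h1} and \eqref{eq:h2} hold. Then $H$ has a self-dual realization on $\tilde L$ in $V$.
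\end{theorem}

\begin{proof}
By \eqref{eq:h1} and Lemma \ref{lem:lower}, every chain has at most $n$ bars. Take $\nu$ from Lemma \ref{lem:sdprofile}. We show by induction on $|S|$ that, for each $*$-invariant sublattice $S\subseteq L$, there is a self-dual realization on $\tilde S$ with profile $\nu$. The empty case is trivial.

By Proposition \ref{prop:dism}, a nonempty $S$ has a doubly irreducible element $y$. Then $y^*$ is doubly irreducible too, so $S'=S\setminus\{y,y^*\}$ is a $*$-invariant sublattice. Fix a self-dual realization on $\tilde S'$ with profile $\nu$.

The set $\tilde S\setminus\tilde S'$ has two elements. Call them $y$ and $y^*$ from now on, with $y<y^*$ if they are comparable. Remark \ref{rem:sub}, applied in $L$, shows that $y$ and $\tilde S'$ satisfy the two hypotheses of Corollary \ref{cor:insert}; if an extreme element has been doubled, use the copy nearer to $y$.

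We will construct a chart $\pi_y$ with $\dim N_y=\nu_y$, and set $\pi_{y^*}=\pi_y^*$. The kernel of the latter then has dimension $n-h_y-\nu_y=\nu_{y^*}$, as required.

\medskip
\noindent\underline{Case 1.} \emph{The elements $y,y^*$ are incomparable, or some element of $\tilde S'$ lies between them.} Corollary \ref{cor:insert} gives a chart $\pi_y$ compatible with the charts on $\tilde S'$. By Lemma \ref{lem:dual}, $\pi_y^*$ is compatible with them as well. If $y<y^*$, then $\pi_y$ and $\pi_y^*$ are compatible by transitivity.

\medskip
\noindent\underline{Case 2.} \emph{We have $y<y^*$, and no element of $\tilde S'$ lies between them.} Every $z\in\tilde S'$ above $y$ is then above $y^*$. If $y$ and $y^*$ are copies of a fixed point, this holds by construction. Otherwise, project to $S$. The meet $z\wedge y^*$ lies in the interval $[y,y^*]$, and it differs from $y$ because $y$ is doubly irreducible. So it equals $y^*$. Dually, every element of $\tilde S'$ below $y^*$ is below $y$.

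Let $x$ be the greatest element of $\tilde S'$ below $y$, if there is one. By Lemma \ref{lem:dual} and transitivity, it suffices to find a chart $\pi_y$ that preserves the forms and is compatible with $\pi_x$.

Let $W=H_y\oplus\F^{\nu_y}$, with the form pulled back from $H_y$. A chain in $L$ ending at the image of $y$ involves only columns in $J_y$. Lemma \ref{lem:lower} therefore gives
\[
\dim W=h_y+\ell_y\le\mr(A[I,J_y]).
\]
Since $J_y$ is a clique, \eqref{eq:h2} and (E) provide an embedding $\eta:W\to V$.

Suppose that $x$ exists. Then $x<x^*$, so $\pi_x$ preserves the forms by Lemma \ref{lem:dual}. Hence so does $H_{xy}\pi_x:M_x\to H_y$. The kernel of this map has dimension $\nu_x+w_{xy}\le\nu_y$. Choose a linear map $\kappa:M_x\to\F^{\nu_y}$ that is injective on this kernel. Then
\[
\epsilon=(H_{xy}\pi_x,\kappa):M_x\to W
\]
is an embedding. By (W), after composing $\eta$ with an isometry of $V$, we may assume that $\eta\epsilon$ is the inclusion of $M_x$.

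Whether or not $x$ exists, put $M_y=\eta W$, and let $\pi_y$ be $\eta^{-1}$ followed by the projection to $H_y$. This chart preserves the forms and has kernel of dimension $\nu_y$. It is compatible with $\pi_x$ when $x$ exists. This completes the induction.
\end{proof}

\appendix

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:grid}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the diagram of $A$, and let $n$ be the maximum of $\beta(C)$ over chains in $L(P)$. This lattice is dismantlable by Proposition \ref{prop:dism}, and $\ell$ is $n$-admissible on it by Lemma \ref{lem:num}. Theorem \ref{thm:profiles} gives a realization of $H|_{L(P)}$ in dimension $n$. Lemmas \ref{lem:upper} and \ref{lem:lower} now yield
\[
\mr(A)\le n\le\max_C\beta_A(C)\le\tmr(A)\le\mr(A),
\]
where $C$ ranges over all chains of rectangles. Equality holds throughout. In particular, the maximum is attained by a chain in $L(P)$.
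\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Necessity follows from assertions 1 and 2 of Lemma \ref{lem:num}. Sufficiency follows from assertion 3 and Theorem \ref{thm:profiles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
Let $V$ have signature $(p,q)$. A Hermitian matrix $X$ satisfies $i_+(X)\le p$ and $i_-(X)\le q$ if and only if it is the Gram matrix of a family of vectors $(v_j)$ in $V$.

Suppose such an $X$ completes $A$. Then $\rk X\le p+q$, which gives \eqref{eq:h1}. For a clique $K$, let $W$ be the span of the $v_j$ with $j\in K$. Then
\[
\mr(A[I,K])\le\rk X[I,K]\le\dim W,\qquad i_\pm(W)=i_\pm(A[K,K]).
\]
Condition \eqref{eq:h2} follows from (E).

Conversely, assume \eqref{eq:h1} and \eqref{eq:h2}, and take the realization of Theorem \ref{thm:selfdual}. Let $\gamma(j)\in\tilde L$ be $\cl\{j\}$, or its lower copy if it was doubled. Choose $v_j\in M_{\gamma(j)}$ with $\pi_{\gamma(j)}v_j=\delta^j_{\gamma(j)}$. Let $(i,j)\in P$, and put $x=\gamma(i)^*$. Then $x$ is $R_i$ or its upper copy, so $\gamma(j)\le x$. Hence $v_j\in M_x$ and $\pi_xv_j=\delta^j_x$. By self-duality,
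\[
\langle v_i,v_j\rangle=B_x(\pi_{x^*}v_i,\pi_xv_j)=B_x(\delta^i_{x^*},\delta^j_x)=a_{ij}.
\]
The Gram matrix of $(v_j)$ is the required completion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Generate $L(P)$ by starting from $J$ and repeatedly intersecting with the sets $R_i$. It has polynomial size by Proposition \ref{prop:dism}. Compute the numbers $h_x$ and $w_{xy}$ by Gaussian elimination on specified submatrices. A longest path computation in the acyclic graph of the order relation gives $\ell$, the number $n=\max_x(\ell_x+h_x)=\mr(A)$, and a chain attaining it. Over $\mathbb Q$, these steps take polynomial time in the bit model.

Next dismantle $L(P)$ by searching for doubly irreducible elements, and insert the charts in the reverse order. Each insertion applies the constructions in Theorem \ref{thm:chain} to chains of at most three spaces. All spaces involved have dimension at most $|J|$, and the interval decompositions, adapted bases and preimages are found by Gaussian elimination. The same holds for the vectors and functionals of Lemma \ref{lem:upper}, which give the completion.
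\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
A realization in $k^n$ is a presentation as a subquotient of the constant module. Every chain lies on a monotone path, and restriction to a subchain cannot increase the number of bars. By Theorem \ref{thm:lattice}, it remains to check that a product of two chains is dismantlable.

In a nonempty sublattice, consider the elements whose first coordinate is largest, and let $y$ be the least of them. Every element of the sublattice strictly below $y$ has a smaller first coordinate, so $y$ is not a join of two of them. The elements above $y$ form a chain, so $y$ is not a meet of two others.
\end{proof}

\end{document}
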